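\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\allowdisplaybreaks

\newcommand{\De}{\Delta}
\newcommand{\pd}{\partial}
\newcommand{\nn}{\nonumber}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vp}{{\boldsymbol{p}}}
\newcommand{\vq}{{\boldsymbol{q}}}
\newcommand{\vx}{{\boldsymbol{x}}}
\newcommand{\vy}{{\boldsymbol{y}}}
\newcommand{\vb}{{\boldsymbol{b}}}
\newcommand{\vX}{{\boldsymbol{X}}}
\newcommand{\vl}{{\boldsymbol{\ell}}}
\newcommand{\ve}{{\boldsymbol{\epsilon}}}
\newcommand{\vd}{{\boldsymbol{\partial}}}
\newcommand{\vlam}{{\boldsymbol{\lambda}}}
\newcommand{\veta}{{\boldsymbol{\eta}}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\title{Closed forms for momentum space three-point functions of conserved currents and general tensors of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We derive closed forms for momentum space conformal three-point functions of bosonic operators with arbitrary spins in any dimension $d\geq3$. Up to two of the operators may be conserved currents, and the others have generic scaling dimensions. Each correlator, including its longitudinal components, is a finite sum of triple-$K$ integrals with explicit coefficients. For symmetric traceless operators the coefficients are read off from a product of at most six hypergeometric polynomials. We solve the conservation law for all spins at once by writing a current as the shadow of a gauge field, so that no secondary Ward-Takahashi identity remains to be imposed, and we prove that the solutions are complete. In particular we obtain the correlators of two currents of any spins with every operator of non-integer dimension in their operator product expansion, including mixed symmetry tensors and parity odd structures.
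}

\begin{document}
\setcounter{tocdepth}{2}
\maketitle
\flushbottom

\section{Introduction}

Conformal correlators in momentum space describe the late time limit of inflationary perturbations~\cite{MP,AM,ABLP}, and they make the factorization of four-point functions manifest~\cite{INS1,INS2}. The input for factorization is the three-point function of two external operators and the exchanged one. If the external operators are conserved currents, the exchanged operator may have any spin, and its Young diagram may have up to three rows~\cite{CH}. One therefore needs formulae that hold for all spins at once.

\medskip
Bzowski, McFadden and Skenderis solved the conformal Ward-Takahashi (WT) identities for scalars and conserved currents of spin $1$ and $2$~\cite{BMS1,BMS3,BMS4}. Their solutions are built from the triple-$K$ integrals
\begin{align}
\label{tripleK}
J_{N\{k_1,k_2,k_3\}}=\int_0^\infty dz\,z^{\frac d2-1+N}\prod_{i=1}^3p_i^{\nu_i+k_i}K_{\nu_i+k_i}(p_iz)\,,
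\qquad \nu_i=\De_i-\frac d2\,.
\end{align}
Two scalars and a symmetric traceless tensor were treated in~\cite{INS1}. The work closest to ours is that of Isono, Noumi and Takeuchi~\cite{INT}, who coupled such a tensor to currents of spin $1$ and $2$ in $d\geq4$. For one current and one scalar they found a closed form, that is, a finite sum of triple-$K$ integrals on which no differential operator acts. Its constants are still subject to the secondary WT identities. For two identical currents they found an expression involving differential operators. They left open a closed form for two currents, a proof that their expression obeys all the WT identities, the case $d=3$, and tensors of mixed symmetry.

There has been progress in several directions since. Marotta, Skenderis and Verma derived the WT identities for a spin $1$ current and two non-conserved operators of equal spin, and solved them up to spin $2$~\cite{MSV}. Weight-shifting operators~\cite{KKS1,BDJLP} and the Mellin-Barnes representation~\cite{ST} generate spinning correlators from scalar ones. With the former, Lee and Wang obtained differential representations for currents of spin $1$ and $2$ coupled to symmetric tensors of any spin~\cite{LW}. Higher spin currents have been studied with spinor methods special to $d=3$ or $d=4$~\cite{JJMNS,BJD}. To our knowledge, a closed form for general spins in general dimension has not been given.

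\medskip
In this paper we provide one. For generic dimensions, in the sense of Eq.~\eqref{generic}, we obtain the following results.
\begin{enumerate}
\item A closed form for all parity even correlators of three symmetric traceless tensors of arbitrary spins, Eq.~\eqref{main}.
\item The solution of the conservation law for one or two currents of arbitrary spins. The closed form for two currents is Eq.~\eqref{twocurrents}. Each of our structures is conserved by itself, and together they form a basis for $d\geq4$.
\item A closed form for arbitrary tensor representations, Eq.~\eqref{mixed}, with the conservation law again solved. It includes parity odd structures and $d=3$.
\end{enumerate}
These results settle the four questions left open in~\cite{INT} and remove the restriction on the spins of the first two operators.

Our derivation uses several known ideas. We rely on the position space classification of~\cite{OP,CPPR}, on the bilinear primaries reviewed in~\cite{BKM}, and on the Schwinger parametrization of~\cite{BMS1}. A related Fourier transform was carried out for Wightman functions in~\cite{AKW}. Conserved structures were counted in~\cite{KS}. The shadow transform was reduced to a Fourier transform, with one operator at infinity, in~\cite{KKS2}, and this underlies the $d=3$ helicity basis of~\cite{CL}. It was also noticed in~\cite{LW} that the simplest building blocks apply to the shadows of currents. The structures we select are boundary analogues of the gauge invariant cubic vertices of~\cite{Metsaev,JLT}. What we add is a basis whose Fourier transform factorizes and in which conservation simply deletes basis elements, together with the resulting formulae.

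\medskip
Sec.~\ref{sec:WT} fixes the notation and states the problem. We treat three symmetric tensors in Sec.~\ref{sec:general}, conserved currents in Sec.~\ref{sec:currents}, and general representations in Sec.~\ref{sec:mixed}. The appendices contain the proofs of the formulae used along the way and a comparison with~\cite{INT}.

\section{Ward-Takahashi identities}
\label{sec:WT}

\paragraph{Notation}

We work in Euclidean space of integer dimension $d\geq3$ and set $O(\vp)=\int d^dx\,e^{-\ii\vp\cdot\vx}O(\vx)$. The operator $O_i$ has dimension $\De_i$. Until Sec.~\ref{sec:mixed} it is a symmetric traceless tensor of spin $s_i$, contracted with a null vector $\ve_i$, and the correlator is parity even. We write
\begin{align}
\langle O_1(\vp_1)O_2(\vp_2)O_3(\vp_3)\rangle=(2\pi)^d\delta^d(\vp_1+\vp_2+\vp_3)\,F\,.
\end{align}
The triple $(i,j,k)$ is always a cyclic permutation of $(1,2,3)$, and $\prod_{\rm cyc}$ and $\sum_{\rm cyc}$ run over the three of them. A subscript $t$ denotes a total, as in $\De_t=\De_1+\De_2+\De_3$, and $(x)_n=x(x+1)\cdots(x+n-1)$. We also use
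\begin{align}
p_i=|\vp_i|\,,\quad \zeta_i=\ve_i\cdot\vp_i\,,\quad Z_k=\ve_i\cdot\ve_j\,,\quad \vx_{ij}=\vx_i-\vx_j\,,\quad I_{\mu\nu}(\vx)=\delta_{\mu\nu}-\frac{2x_\mu x_\nu}{x^2}\,.
\end{align}
To keep track of triple-$K$ integrals we introduce symbols $z,\kappa_1,\kappa_2,\kappa_3$ and the linear map
\begin{align}
\label{Jmap}
\cJ\big[z^N\kappa_1^{k_1}\kappa_2^{k_2}\kappa_3^{k_3}\big]=J_{N\{k_1,k_2,k_3\}}\,.
\end{align}
Momenta and polarization vectors pass through $\cJ$ as constants.

\paragraph{Conformal and transverse WT identities}

With $\vp_3$ eliminated and $\vd_i=\pd/\pd\vp_i$, the dilatation and special conformal WT identities are
\begin{align}
0&=\Big[\sum_{i=1}^2\vp_i\cdot\vd_i+2d-\De_t\Big]F\,,\label{WT1}\\
0&=\sum_{i=1}^2\Big[(\vb\cdot\vp_i)\vd_i^2-2(\vp_i\cdot\vd_i+d-\De_i)\,\vb\cdot\vd_i
+2(\vb\cdot\ve_i)\,\vd_i\cdot\vd_{\epsilon_i}-2(\ve_i\cdot\vd_i)\,\vb\cdot\vd_{\epsilon_i}\Big]F\,,\label{WT2}
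\end{align}
where $\vb$ is arbitrary. A conserved current has $s_i\geq1$ and $\De_i=d-2+s_i$, and its correlators must also be transverse to $\vp_i$.

Throughout the paper we assume that
\begin{align}
\label{generic}
\De_1\pm\De_2\pm\De_3\notin\mathbb{Z}\quad\text{for all choices of signs.}
\end{align}
For two currents this says only that $\De_3$ is not an integer. The integrals~\eqref{tripleK} are defined by analytic continuation, and their poles lie at $\frac d2+N+\sum_i\pm(\nu_i+k_i)=0,-2,-4,\ldots$~\cite{BMS2}. Under~\eqref{generic} they are finite for all integers $N$ and $k_i$. We also assume that physical operators have $\De_i>0$, and $\De_i>1$ if they carry spin, as unitarity requires.

\paragraph{Physical solutions}

The differential equations have solutions that are singular at collinear momenta and are not correlators~\cite{BMS1}. The solutions we want are the Fourier transforms of position space correlators. Osborn and Petkou showed that these correlators are exactly the functions~\cite{OP}
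\begin{align}
\label{OP}
G[t]=\frac{t\big(I(\vx_{13})\ve_1,I(\vx_{23})\ve_2,\ve_3;\vX\big)}{|\vx_{13}|^{2\De_1}|\vx_{23}|^{2\De_2}}\,,
\qquad \vX=\frac{\vx_{13}}{x_{13}^2}-\frac{\vx_{23}}{x_{23}^2}\,,
\end{align}
where $t$ is $O(d)$ invariant and homogeneous of degree $\De_3-\De_1-\De_2$ in $\vX$. The function $t$ is the correlator at $\vx_{12}=\vX$ with $O_3$ at infinity. A current at $\vx_1$ or $\vx_2$ is conserved if and only if the corresponding divergence of $t$ vanishes.

For small dimensions $G[t]$ is locally integrable, so its Fourier transform $F[t]$ obeys Eqs.~\eqref{WT1}-\eqref{WT2}. For other dimensions we define $F[t]$ by analytic continuation, which preserves these equations. Eq.~\eqref{mixed} below shows that the continuation is regular under~\eqref{generic}. When we speak of a basis, we mean a basis of the space of all $F[t]$, or of its conserved subspace.\footnote{Our formulae are written for $\vp_i\neq0$. This loses no information, since a distribution supported at $\vp_i=0$ is a polynomial in $\vx_i$, whereas $G[t]$ decays as $|\vx_i|^{-2\De_i}$.}

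We will also need the Fourier transform $\hat t(\vq)$ of $t$ with respect to $\vX$. The degree of $t$ is not an integer, so $t$ extends uniquely to a homogeneous distribution and $t\mapsto\hat t$ is a bijection. For the same reason the divergence of $t$ contains no delta function. Conservation is therefore equivalent to the transversality of $\hat t$ to $\vq$.

\section{Three general symmetric tensors}
\label{sec:general}

We first take three symmetric traceless operators and impose no conservation law.

\paragraph{General ansatz}

Let $n=(n_1,n_2,n_3)$ run over the triples of non-negative integers for which
\begin{align}
m_i=s_i-n_j-n_k\geq0\,.
\end{align}
For each $n$ we define $\delta_k$ and $\gamma_k$ by
\begin{align}
\label{delta}
\delta_j+\delta_k=\De_i-m_i\,,\qquad\gamma_k=\delta_k+n_k\,.
\end{align}
By~\eqref{generic}, no $2\delta_k$ is an integer. The monomials
\begin{align}
\label{monomial}
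M_n=\prod_{\rm cyc}\frac{H_k^{n_k}V_i^{m_i}}{|\vx_{ij}|^{2\delta_k}}\,,\qquad
H_k=\ve_i\cdot I(\vx_{ij})\cdot\ve_j\,,\qquad
V_i=\ve_i\cdot\bigg(\frac{\vx_{ij}}{x_{ij}^2}-\frac{\vx_{ik}}{x_{ik}^2}\bigg)
\end{align}
span the position space correlators, and they are independent for $d\geq4$~\cite{CPPR}.

\subsection{Reformulating the tensor structures}

We regard the three points as the vertices of a triangle. The edge $k$ carries the factor $H_k^{n_k}|\vx_{ij}|^{-2\delta_k}$, which is the two-point function of a primary of dimension $\delta_k$ and spin $n_k$. Let $\vl_k=-\ii\,\pd/\pd\vx_{ij}$ act on this factor only. The momentum at the vertex $i$ is then $\vp_i=\vl_k-\vl_j$, so that
\begin{align}
L_i\equiv\ve_i\cdot\vl_k\,,\qquad \ve_i\cdot\vl_j=L_i-\zeta_i\,.
\end{align}
Our aim is to express all the tensor structure through $L_i$, $\zeta_i$ and $Z_k$. The identities of this subsection are proved in Appendix~\ref{app:blocks}.

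\subsubsection*{Vertices}

We replace $V_i^{m_i}$ by the operator that forms a primary out of the two edges meeting at $i$:
\begin{align}
\label{Gn}
G_n=\mathcal{R}_1\mathcal{R}_2\mathcal{R}_3\prod_{\rm cyc}\frac{H_k^{n_k}}{|\vx_{ij}|^{2\delta_k}}\,,\qquad
\mathcal{R}_i=\Big(\!-\frac{\ii}{2}\Big)^{m_i}\sum_{l=0}^{m_i}\binom{m_i}{l}\frac{L_i^l\,(L_i-\zeta_i)^{m_i-l}}{(\gamma_k)_l(\gamma_j)_{m_i-l}}\,.
\end{align}
Each $G_n$ is conformally covariant, and
\begin{align}
\label{triangular}
G_n=M_n+\sum_{n'>n}c_{nn'}M_{n'}
\end{align}
with constants $c_{nn'}$. Here $n'>n$ means that $n'\neq n$ and $n'_k\geq n_k$ for all $k$. We may thus use the $G_n$ in place of the $M_n$. Expanding in $\zeta_i$ gives
\begin{align}
\label{vertex}
\mathcal{R}_i=\Big(\!-\frac{\ii}{2}\Big)^{m_i}\frac{(\De_i+s_i-m_i-1)_{m_i}}{(\gamma_j)_{m_i}(\gamma_k)_{m_i}}
\sum_{r=0}^{m_i}\binom{m_i}{r}\frac{(1-\gamma_k-m_i)_r}{(2-\De_i-s_i)_r}\,L_i^{m_i-r}(-\zeta_i)^r\,.
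\end{align}

\subsubsection*{Edges}

Each edge is a derivative of the scalar propagators $g_\delta(\vx)=\Gamma(\delta)|\vx|^{-2\delta}$:
\begin{align}
\label{edge}
\frac{H_k^{n_k}}{|\vx_{ij}|^{2\delta_k}}=\frac{1}{2^{n_k}\Gamma(\gamma_k)}\sum_{r=0}^{n_k}\binom{n_k}{r}(\delta_k-1)_r\,(2Z_k)^r\big[L_i(L_j-\zeta_j)\big]^{n_k-r}g_{\delta_k-n_k+r}(\vx_{ij})\,.
\end{align}

\subsection{Solving WT identities}

Since $G_n$ is covariant, its Fourier transform solves all the WT identities, and it only remains to evaluate it. Let $f$ be a homogeneous polynomial of degree $D$, and let the exponents $\delta'_k$ be arbitrary. In Appendix~\ref{app:tripleK} we show that $f(\vl_1,\vl_2,\vl_3)\prod_{\rm cyc}g_{\delta'_k}(\vx_{ij})$ transforms into
\begin{align}
\label{FT}
\frac{\pi^d\,2^{4+\frac{3d}2-2\delta'_t-D}}{\Gamma(\delta'_t+D-\frac d2)}\,
\cJ\Big[\prod_{\rm cyc}\kappa_i^{\delta'_j+\delta'_k-\De_i}\;\overline{f(\vlam_1+\veta,\vlam_2+\veta,\vlam_3+\veta)}\,\Big]\,,
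\end{align}
with the delta function factor dropped. Here $\vlam_k=z(\kappa_j\vp_i-\kappa_i\vp_j)$, and the bar is the average over a Gaussian vector $\veta$ with zero mean and $\overline{\eta^\mu\eta^\nu}=z\kappa_1\kappa_2\kappa_3\,\delta^{\mu\nu}$.

Insert Eqs.~\eqref{vertex} and~\eqref{edge} into $G_n$, and consider a monomial $\prod_iL_i^{e_i}\zeta_i^{v_i}Z_i^{r_i}$. It has $e_i+v_i+r_j+r_k=s_i$ and $D=e_t$, and it acts on propagators with $\delta'_k=\delta_k-n_k+r_k$. Eq.~\eqref{delta} then gives
\begin{align}
\label{counting}
\delta'_j+\delta'_k-\De_i=-e_i-v_i\,,\qquad
2\delta'_t+D=\De_t-v_t\,,\qquad
\delta'_t+D-\frac d2=1-\sigma-r\,,
\end{align}
where $r=r_t+v_t$ and
\begin{align}
\sigma=1+\frac{d-\De_t-s_t}{2}\,.
\end{align}
The first relation attaches a factor $1/\kappa_i$ to each $L_i$ and each $\zeta_i$. The second attaches a factor $2$ to each $\zeta_i$. The third gives $1/\Gamma(1-\sigma-r)=(-1)^r(\sigma)_r/\Gamma(1-\sigma)$, whose sign we absorb into $Z_k$ and $\zeta_i$. Finally, the variables $\ve_i\cdot(\vlam_k+\veta)/\kappa_i$ that replace $L_i$ have no self-contraction, because $\ve_i$ is null. The contraction of the $i$-th with the $j$-th is $z\kappa_kZ_k$.

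\subsubsection*{The closed form}

To state the result we define
\begin{align}
W_n(\alpha;y,Z)&=\sum_{r=0}^n\binom nr(\alpha)_r(-2Z)^ry^{n-r}\,,\label{W}\\
R_i&=\sum_{r=0}^{m_i}\binom{m_i}{r}\frac{(1-\gamma_k-m_i)_r}{(2-\De_i-s_i)_r}\,a_i^{m_i-r}w_i^r\,,\label{R}\\
P_n&=\prod_{\rm cyc}R_i\,W_{n_k}\big(\delta_k-1;\,a_i(a_j+w_j),\,Z_k\big)\,.\label{P}
\end{align}
Let $P_n^{(r)}$ be the part of $P_n$ of total degree $r$ in the six variables $Z_k$ and $w_i$. We have shown that the Fourier transform of $G_n$ is $\mathcal{N}_nF_n$, where
\begin{align}
\label{main}
F_n=\cJ\bigg[\exp\Big(z\sum_{\rm cyc}\kappa_kZ_k\,\pd_{a_i}\pd_{a_j}\Big)\sum_r(\sigma)_rP_n^{(r)}\bigg]\,.
\end{align}
After the derivatives are taken, and before $\cJ$ is applied, one sets
\begin{align}
\label{aw}
a_i=z\Big(\frac{\kappa_j}{\kappa_i}\,\zeta_i-\ve_i\cdot\vp_j\Big)\,,\qquad w_i=\frac{2\zeta_i}{\kappa_i}\,.
\end{align}
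The exponential does not act on triple-$K$ integrals. It abbreviates the finite substitution
\begin{align}
\label{wick}
a_1^{e_1}a_2^{e_2}a_3^{e_3}\;\to\;\sum_{l_1,l_2,l_3\geq0}\;\prod_{\rm cyc}\frac{(z\kappa_kZ_k)^{l_k}}{l_k!}\,\frac{e_i!}{(e_i-l_j-l_k)!}\,a_i^{e_i-l_j-l_k}\,,
\end{align}
where $l_j+l_k\leq e_i$. The normalization is
\begin{align}
\mathcal{N}_n=\frac{\pi^d\,2^{4+\frac{3d}{2}-\De_t}}{\Gamma(1-\sigma)}\prod_{\rm cyc}
\frac{(-\ii/2)^{m_i}(\De_i+s_i-m_i-1)_{m_i}}{2^{n_k}\Gamma(\gamma_k)\,(\gamma_j)_{m_i}(\gamma_k)_{m_i}}\,.
\end{align}
Under~\eqref{generic} it is finite and nonzero, provided that $\De_i>1$ whenever $m_i>0$.

As a check, take two scalars and $s_3=s$. Then
\begin{align}
F=\sum_{r=0}^s\binom sr\frac{\big(1-\frac{s+\De_1-\De_2+\De_3}{2}\big)_r\big(1+\frac{d-s-\De_t}{2}\big)_r}{(2-\De_3-s)_r}\,\cJ\big[a_3^{s-r}w_3^r\big]\,.
\end{align}
Expanding $a_3^{s-r}$ and relabeling $1\leftrightarrow2$ gives the closed form in Sec.~3 of~\cite{INT}, up to the factor $(-1)^ss!$.

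\paragraph{Summary of the section}

For arbitrary spins, the functions $F_n$ in Eq.~\eqref{main} solve the WT identities~\eqref{WT1}-\eqref{WT2} and span the parity even correlators. They are a basis for $d\geq4$. The longitudinal components are included through the dependence on $\zeta_i$.

\section{Conserved currents of arbitrary spin}
\label{sec:currents}

Now let $O_1$, or both $O_1$ and $O_2$, be conserved currents. Imposing transversality on a combination of the $F_n$ would lead to a linear system that grows with the spins. We avoid this system by starting from the shadow dimension.

\subsection{Reformulating the transverse WT identity}

The shadow of a current has dimension $d-\De_1=2-s_1$, that of a gauge field. The condition~\eqref{generic} is unchanged by this replacement. Let $\widetilde F[u]$ be any correlator with $\De_1$ replaced by $2-s_1$, where $u$ plays the role of $t$ in Eq.~\eqref{OP}. Let $\Pi(\vp)$ be the transverse traceless projector on the indices of the first operator. We show in Appendix~\ref{app:shadow} that
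\begin{align}
\label{shadow}
p_1^{2\nu_1}\,\Pi(\vp_1)\,\widetilde F[u]=F[t]\qquad\text{with}\qquad\hat t(\vq)=q^{2\nu_1}\,\Pi(\vq)\,\hat u(\vq)\,.
\end{align}
Here $\nu_1$ and $F[t]$ refer to the physical dimension $\De_1=d-2+s_1$. For two currents we apply the same relation to the second operator as well.

Since $\hat t$ is transverse, the left hand side of~\eqref{shadow} is a conserved correlator for every $u$. Conversely, every conserved correlator arises in this way, because for transverse $\hat t$ we may take $\hat u=q^{-2\nu_1}\hat t$. The pure gauge functions $u=(\ve_1\cdot\vd_X)u'$ are mapped to zero. We thus have no constraint to solve, and only need to choose $u$ modulo pure gauge terms.

\subsection{Solving the transverse WT identity}

With $O_3$ at infinity, the monomial $M_n$ becomes, up to a sign,
\begin{align}
u_{n_1,n_2,n_3}=\frac{Z_1^{n_1}Z_2^{n_2}h^{n_3}}{|\vX|^{2c}}\prod_{i=1}^3(\ve_i\cdot\vX)^{m_i}\,,\qquad
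h=X^2Z_3-2(\ve_1\cdot\vX)(\ve_2\cdot\vX)\,.
\end{align}
The exponent $c$ is fixed by homogeneity, and $2c\notin\mathbb{Z}$ by~\eqref{generic}. The derivative $\ve_1\cdot\vd_X$ annihilates both $h$ and $\ve_1\cdot\vX$. For $m_1\geq1$ we therefore have
\begin{align}
\label{gauge}
\ve_1\cdot\vd_X\bigg(\frac{X^2\,u_{n_1,n_2,n_3}}{\ve_1\cdot\vX}\bigg)
=2(m_2+1-c)\,u_{n_1,n_2,n_3}+m_2\,u_{n_1,n_2,n_3+1}+m_3\,u_{n_1,n_2+1,n_3}\,.
\end{align}
The first coefficient never vanishes. The other two terms have a smaller $m_1$, and their $m_2$ is no larger. By induction, every $u$ equals a combination of monomials with $m_1=0$, up to a pure gauge term. If $O_2$ is also a current, the same identity with $1\leftrightarrow2$ then lowers $m_2$ to zero and keeps $m_1=0$.

Let us call $n$ \emph{admissible} if $m_i=0$ for every current. We have shown that the images of the admissible $M_n$ span the conserved correlators. If $n$ is admissible, so is every $n'>n$. By Eq.~\eqref{triangular} we may therefore use the admissible $G_n$ instead.

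To prove independence we count the conserved correlators, as in~\cite{KS}. A transverse traceless tensor is equivalent to its values on transverse null polarizations. A transverse $\hat t$ at $q=1$ is thus an arbitrary polynomial, of degree $s_i$ in $\ve_i$, in the $Z_k$ and in the products $\ve_i\cdot\vq$ of the non-conserved operators. For $d\geq4$ the inner products of the four vectors $\ve_1,\ve_2,\ve_3,\vq$ obey no Gram relation. The independent monomials are then labeled precisely by the admissible $n$. Our spanning set has this many elements, so it is a basis.

\subsubsection*{The closed form}

From now on we take the polarization vector of each current to be null and transverse, so that $\Pi$ acts trivially. Free indices are restored by replacing $\epsilon_i^{\mu_1}\cdots\epsilon_i^{\mu_{s_i}}$ with the projector. Because $K_{-\nu}=K_\nu$, the factor $p_i^{2\nu_i}$ in Eq.~\eqref{shadow} acts as
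\begin{align}
p^{2\nu}\cdot p^{-\nu+k}K_{-\nu+k}(pz)=p^{2k}\cdot p^{\nu-k}K_{\nu-k}(pz)\,.
\end{align}
It restores the physical $\nu_i$ in $\cJ$ and sends $\kappa_i$ to $p_i^2/\kappa_i$.

We conclude that \emph{the correlators with one or two conserved currents are given by Eq.~\eqref{main}, after the replacements}
\begin{align}
\label{rule}
m_i=0\,,\qquad\zeta_i=0\,,\qquad\kappa_i\to\frac{p_i^2}{\kappa_i}\,,\qquad\De_i\to2-s_i\ \text{ everywhere except in }\cJ
\end{align}
\emph{for each current. They satisfy all the conformal and transverse WT identities, span the conserved correlators for $d\geq3$, and form a basis for $d\geq4$.}

\subsection{Two conserved currents and a general tensor}

Let us write out the case of two currents. We set $\De=\De_3$, $s=s_3$ and $\tau=\De-s$. The admissible structures are labeled by the single integer $n=n_3$, with
\begin{align}
n_1=s_2-n\,,\quad n_2=s_1-n\,,\qquad \max\Big(0,\frac{s_1+s_2-s}{2}\Big)\leq n\leq\min(s_1,s_2)\,.
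\end{align}
Eq.~\eqref{delta} gives $\delta_1=\frac\tau2+n_2$, $\delta_2=\frac\tau2+n_1$ and $\delta_3=2-n_t-\frac\tau2$. The only nontrivial vertex factor is
\begin{align}
S_m=\sum_{r=0}^m\binom mr\frac{\big(1-\frac{\De+s}{2}\big)_r}{(2-\De-s)_r}\,a_3^{m-r}w_3^r\,.
\end{align}
With $b_1=a_2(a_3+w_3)$, $b_2=a_3a_1$ and $b_3=a_1a_2$, the polynomial~\eqref{P} is
\begin{align}
P_n=S_{s-n_1-n_2}\,W_{n_1}\big(\tfrac\tau2+n_2-1;b_1,Z_1\big)\,W_{n_2}\big(\tfrac\tau2+n_1-1;b_2,Z_2\big)\,W_{n}\big(1-n_t-\tfrac\tau2;b_3,Z_3\big)\,.
\end{align}
The general correlator is an arbitrary linear combination of
\begin{align}
\label{twocurrents}
F_n=\cJ\bigg[\exp\Big(\frac{zp_1^2}{\kappa_1}Z_1\pd_{a_2}\pd_{a_3}+\frac{zp_2^2}{\kappa_2}Z_2\pd_{a_3}\pd_{a_1}+z\kappa_3Z_3\pd_{a_1}\pd_{a_2}\Big)\sum_r(\sigma)_rP_n^{(r)}\bigg]\,,
\end{align}
where $\sigma=\frac12(d-2-\De-s)$ and
\begin{align}
a_1=-z\,\ve_1\cdot\vp_2\,,\quad a_2=z\,\ve_2\cdot\vp_1\,,\quad
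a_3=z\Big(\frac{p_1^2\,\zeta_3}{\kappa_1\kappa_3}-\ve_3\cdot\vp_1\Big)\,,\quad w_3=\frac{2\zeta_3}{\kappa_3}\,.
\end{align}

\subsubsection*{Spin $1$ currents and energy-momentum tensors}

For two spin $1$ currents the two structures are
\begin{align}
\label{JJ}
P_1=(b_3+\tau Z_3)\,S_s\,,\qquad P_0=(b_1-\tau Z_1)(b_2-\tau Z_2)\,S_{s-2}\,.
\end{align}
For two energy-momentum tensors the three structures are
\begin{align}
P_2&=\big[b_3^2+2(\tau+2)b_3Z_3+\tau(\tau+2)Z_3^2\big]\,S_s\,,\nn\\*
P_1&=\big[b_3+(\tau+4)Z_3\big](b_1-\tau Z_1)(b_2-\tau Z_2)\,S_{s-2}\,,\label{TT}\\*
P_0&=S_{s-4}\prod_{i=1}^2\big[b_i^2-2(\tau+2)b_iZ_i+(\tau+2)(\tau+4)Z_i^2\big]\,.\nn
\end{align}
A structure is absent if the subscript of $S$ is negative. The three lines~\eqref{TT} solve, for every $s$, the problem that was formulated in~\cite{INT} as $42$ primary and $16$ secondary WT identities.

For $s=0$ only $P_2$ remains. With $Y=(\ve_1\cdot\vp_2)(\ve_2\cdot\vp_3)$ it gives
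\begin{align}
F_2&=Y^2J_{4\{0,0,0\}}+YZ_3\big(4J_{3\{0,0,1\}}+\alpha_2J_{2\{0,0,0\}}\big)\nn\\*
&\quad+Z_3^2\big(2J_{2\{0,0,2\}}+\alpha_2J_{1\{0,0,1\}}+\alpha_3J_{0\{0,0,0\}}\big)\,,
\end{align}
where $\alpha_2=(\De+2)(d-\De-2)$ and $\alpha_3=\frac14\De(\De+2)(d-\De-2)(d-\De)$. These are the constants obtained from the secondary WT identities in~\cite{BMS1} (see also~\cite{CM}). A check for nonzero $s$ is given in Appendix~\ref{app:compare}.

\subsubsection*{Constraints from $1\leftrightarrow2$ exchange symmetry}

If $s_1=s_2$, then $n_1=n_2$ and $\delta_1=\delta_2$. Moreover $G_n=M_n$, since no $n'>n$ exists when $m_1=m_2=0$. The exchange swaps $H_1$ with $H_2$ and reverses the sign of $V_3$, so each $F_n$ has parity $(-1)^s$. For identical currents the parity even correlator therefore vanishes for odd $s$. For even $s$ and $d\geq4$ it has $1+\min(s_1,s/2)$ free parameters.

\section{Extension to mixed symmetry tensors}
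\label{sec:mixed}

We now allow arbitrary tensor representations of $O(d)$. We contract $O_3$ with a traceless tensor $\cE$ whose symmetry is given by a Young diagram $\lambda$. If $O_1$ or $O_2$ has mixed symmetry, then $\ve_1$ or $\ve_2$ stands for one vector per index. Eqs.~\eqref{OP} and~\eqref{shadow} hold unchanged.

This setting includes parity odd structures. Such a structure is an $O(d)$ invariant one in which the representation of $O_3$ is multiplied by the determinant. That replaces the length $l$ of the first column of $\lambda$ by $d-l$~\cite{Weyl}. In $d=3$, for instance, the parity odd structures for spin $s\geq1$ correspond to $\lambda=[s,1]$, and those for a scalar to $\lambda=[1,1,1]$.

\subsection{General closed form}

Expanding in spherical harmonics, we can write any $t$ as a finite sum of terms
\begin{align}
t=Q(\ve_1,\ve_2;\vX)\,|\vX|^{-2\delta_3}\,.
\end{align}
Here $Q$ is an invariant polynomial, linear in $\cE$, which is harmonic and homogeneous of degree $m$ in $\vX$. The $\delta_k$ are given by Eq.~\eqref{delta} with $(m_1,m_2,m_3)=(0,0,m)$. Define polynomials $Q_{r_1r_2}(\vy_1,\vy_2)$ by the finite expansion
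\begin{align}
Q\big(\ve_1-2\omega_1(\ve_1\cdot\vy_1)\vy_1,\ \ve_2-2\omega_2(\ve_2\cdot\vy_2)\vy_2;\ \omega_1\vy_1-\omega_2\vy_2\big)=\sum_{r_1,r_2}\omega_1^{r_1}\omega_2^{r_2}\,Q_{r_1r_2}\,.
\end{align}
Since $X^2=x_{12}^2/(x_{13}^2x_{23}^2)$, Eq.~\eqref{OP} becomes
\begin{align}
G[t]=\sum_{r_1,r_2}\frac{Q_{r_1r_2}(\vx_{13},\vx_{23})}{|\vx_{12}|^{2\delta_3}|\vx_{13}|^{2(\delta_2+r_1)}|\vx_{23}|^{2(\delta_1+r_2)}}\,.
\end{align}
The denominators are transformed by Eq.~\eqref{FT} with $f=1$. In the numerators, $\vx_{13}$ and $\vx_{23}$ become $\ii\vd_1$ and $\ii\vd_2$. In the representation~\eqref{Jintegral} of $\cJ$, these derivatives act only on the Gaussian $\exp(-\frac z2\sum_ip_i^2/\kappa_i)$. With $\beta=\frac12(\De_t-m-d)$ we obtain
\begin{align}
\label{mixed}
F[t]=\frac{\pi^d\,2^{4+\frac{3d}2-2\delta_t}}{\Gamma(\beta)\prod_k\Gamma(\delta_k)}\sum_{r_1,r_2}
\frac{\cJ\big[\kappa_1^{r_1}\kappa_2^{r_2}\kappa_3^{r_1+r_2-m}\,e^{\mathcal{D}}Q_{r_1r_2}\big]}{4^{r_1+r_2}(\delta_2)_{r_1}(\delta_1)_{r_2}(\beta)_{r_1+r_2}}\,,
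\end{align}
where
\begin{align}
\mathcal{D}=\frac z2\bigg[\frac{\vd_{y_1}^2}{\kappa_1}+\frac{\vd_{y_2}^2}{\kappa_2}+\frac{(\vd_{y_1}+\vd_{y_2})^2}{\kappa_3}\bigg]\,,\qquad
\vy_a=-\ii z\Big(\frac{\vp_a}{\kappa_a}-\frac{\vp_3}{\kappa_3}\Big)\quad(a=1,2)\,.
\end{align}
As in Eq.~\eqref{main}, the exponential is a finite sum of contractions, and $\vy_a$ is substituted afterwards.

\subsection{Conserved currents}

By Eq.~\eqref{shadow}, the last three replacements in~\eqref{rule} turn Eq.~\eqref{mixed} into a conserved correlator, for any $Q$. To see which one, we use the Fourier transform of a harmonic polynomial times a power,
\begin{align}
Q(\vX)|\vX|^{-2\delta_3}\ \to\ (-\ii)^m\pi^{\frac d2}\,2^{d+m-2\delta_3}\,\frac{\Gamma(\frac d2+m-\delta_3)}{\Gamma(\delta_3)}\,Q(\vq)\,q^{2\delta_3-2m-d}\,.
\end{align}
The constant is finite and nonzero. Up to this constant, the function $\hat t$ of the conserved correlator at $q=1$ is $Q(\vq)$, evaluated with $\ve_i\cdot\vq=0$ for each current. Hence \emph{a set of polynomials $Q$ gives a basis of conserved correlators if and only if their restrictions form a basis of the restricted invariants.} This criterion involves no scaling dimension and holds in every $d\geq3$.

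For two currents the polynomials can be listed. All $O(d)$ invariants are built by contracting indices~\cite{Weyl}. After the restriction, the only nontrivial inner product among $\ve_1,\ve_2,\vq$ is $Z_3$, and $\cE$ has no trace. The invariants are therefore spanned by
\begin{align}
\label{tableau}
Q=Z_3^n\,\cE_T(\ve_1,\ve_2,\vq)\,.
\end{align}
Here $T$ is a filling of $\lambda$ with $s_1-n$ copies of $\ve_1$, $s_2-n$ copies of $\ve_2$, and $\vq$ in the remaining $m$ boxes. The symbol $\cE_T$ is the contraction of $\cE$ with these vectors. By the Young symmetry of $\cE$ we may take $T$ to be semistandard, so $\lambda$ has at most three rows. Each $Q$ is harmonic in $\vq$ because $\cE$ is traceless, so it can be inserted directly into Eq.~\eqref{mixed}.

For $d\geq6$ the polynomials~\eqref{tableau} give a basis. To see this, build $\cE$ from three mutually orthogonal null vectors $\boldsymbol e_a$. Then $\cE_T$ is a product of minors of the $3\times3$ matrix of inner products between the $\boldsymbol e_a$ and $\ve_1,\ve_2,\vq$. Six vectors obey no Gram relation in $d\geq6$, and the products of minors labeled by semistandard tableaux are linearly independent~\cite{Fulton}. For $d=3,4,5$ the polynomials still span, and one keeps a maximal subset with independent restrictions.

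\subsubsection*{Example: two spin $1$ currents and a three-form}

Write $[\boldsymbol a\,\boldsymbol b\,\boldsymbol c]=\cE_{\mu\nu\rho}a^\mu b^\nu c^\rho$. The only structure is $Q=[\ve_1\ve_2\,\vq]$, for which
\begin{align}
Q_{10}=[\ve_1\ve_2\,\vy_1]\,,\quad Q_{01}=-[\ve_1\ve_2\,\vy_2]\,,\quad
Q_{11}=2(\ve_2\cdot\vy_2)[\ve_1\vy_1\vy_2]-2(\ve_1\cdot\vy_1)[\ve_2\vy_1\vy_2]\,.
\end{align}
The contraction $e^{\mathcal D}Q_{11}$ is proportional to $\kappa_t$. Simplifying Eq.~\eqref{mixed} with the identities~\eqref{Jidentities}, we find
\begin{align}
F&\propto2\big((\ve_2\cdot\vp_1)[\ve_1\vp_1\vp_2]-(\ve_1\cdot\vp_2)[\ve_2\vp_1\vp_2]\big)J_{2\{0,0,-1\}}
-(\De_3-3)\,[\ve_1\ve_2\,(\vp_1-\vp_2)]\,J_{1\{0,0,0\}}\nn\\*
&\quad+(\De_3-1)\,[\ve_1\ve_2\,\vp_3]\big(J_{1\{1,0,-1\}}-J_{1\{0,1,-1\}}\big)\,.
\end{align}
In $d=3$ the three-form is a pseudoscalar. The Schouten identity and~\eqref{Jidentities} then reduce this expression to $2\big(p_2[\ve_1\ve_2\,\vp_1]-p_1[\ve_1\ve_2\,\vp_2]\big)J_{2\{0,0,0\}}$. This is the correlator produced by the axion-photon coupling in AdS$_4$, as expected.

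\section{Summary and outlook}

We have expressed the momentum space three-point functions of bosonic operators with generic dimensions as finite sums of triple-$K$ integrals. For symmetric traceless operators, a basis adapted to the edges and vertices of a triangle gives the factorized formula~\eqref{main}. Conserved currents follow from the replacements~\eqref{rule}, which yield a complete set of solutions with no constraint on their coefficients. Eq.~\eqref{mixed} covers the remaining tensor representations and the parity odd structures.

\medskip
Our results do not cover fermions or dimensions that violate~\eqref{generic}. The latter include three conserved currents, and a current between two operators of equal dimension. In those cases the transverse WT identity can have contact terms, and the triple-$K$ integrals may need renormalization~\cite{BMS2,BMS3,BMS4}. Since Eq.~\eqref{main} is explicit in all three dimensions, it provides a regularized starting point for them. Another natural step is to use Eqs.~\eqref{twocurrents} and~\eqref{mixed} to extend the crossing symmetric basis of~\cite{INS1,INS2} to four currents or four energy-momentum tensors.

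\appendix

\section{Triple-$K$ integrals}
\label{app:tripleK}

\subsection{Integral representation}

The formula $p^\nu K_\nu(pz)=\frac12\int_0^\infty\frac{d\kappa}{\kappa}\kappa^\nu e^{-\frac z2(\kappa+p^2/\kappa)}$ turns the symbols in Eq.~\eqref{Jmap} into integration variables:
\begin{align}
\label{Jintegral}
\cJ[f]=\frac18\int_0^\infty\frac{dz}{z}\,z^{\frac d2}\int_0^\infty\prod_{i=1}^3\frac{d\kappa_i}{\kappa_i}\,\kappa_i^{\nu_i}\,e^{-\frac z2(\kappa_i+p_i^2/\kappa_i)}\,f\,.
\end{align}
For $f=z^N\kappa_1^{k_1}\kappa_2^{k_2}\kappa_3^{k_3}$, integration by parts in $\kappa_i$ and $z$ gives the familiar identities
\begin{align}
\label{Jidentities}
\cJ\big[z(\kappa_i-p_i^2/\kappa_i)f\big]=2(\nu_i+k_i)\,\cJ[f]\,,\qquad
\cJ[z\kappa_tf]=(\De_t+k_t+N-d)\,\cJ[f]\,.
\end{align}

\subsection{Derivation of Eq.~\eqref{FT}}

We drop the primes on $\delta_k$ and write each propagator as
\begin{align}
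g_\delta(\vx)=\int_0^\infty\frac{d\alpha}{\alpha}\,\alpha^\delta e^{-\alpha x^2}\,,\qquad
e^{-\alpha x^2}=\int\frac{d^d\ell}{(4\pi\alpha)^{d/2}}\,e^{\ii\vl\cdot\vx-\ell^2/4\alpha}\,.
\end{align}
The integrals over positions impose $\vp_i=\vl_k-\vl_j$ and leave one loop momentum $\vl$, with measure $(2\pi)^{2d}d^d\ell$. As in~\cite{BMS1}, we set $\alpha_k=u_iu_j/U$ with $U=u_1+u_2+u_3$. This is a bijection of the positive octant, and $\prod d\alpha_k/\alpha_k=\prod du_i/u_i$. Completing the square gives
\begin{align}
\sum_k\frac{\ell_k^2}{4\alpha_k}=\frac{U^2\,\ell^2}{4u_1u_2u_3}+\sum_i\frac{p_i^2}{4u_i}\,,\qquad
\vl_k=\frac{u_j\vp_i-u_i\vp_j}{U}+\vl\,.
\end{align}
Using the homogeneity of $f$, the Fourier transform is
\begin{align}
\label{uintegral}
\pi^d\int_0^\infty\prod_{\rm cyc}\frac{du_i}{u_i}\,u_i^{\delta_j+\delta_k-\frac d2}\,e^{-p_i^2/4u_i}\;U^{\frac d2-\delta_t-D}\;\overline{f(U\vl_1,U\vl_2,U\vl_3)}\,,
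\end{align}
where $U\vl$ is Gaussian with variance $2u_1u_2u_3$. The average is a polynomial in the $u_i$. We next insert
\begin{align}
U^{-\mu}=\frac{2}{\Gamma(\mu)}\int_0^\infty\frac{dz}{z}\,z^{2\mu}e^{-z^2U}\,,\qquad\mu=\delta_t+D-\frac d2\,,
\end{align}
and put $u_i=\kappa_i/2z$. The vector $2z^2U\vl_k$ has mean $\vlam_k$ and variance $z\kappa_1\kappa_2\kappa_3$. Moving $z^{2D}$ inside $f$ therefore gives the average in Eq.~\eqref{FT} times $2^{-D}$. The remaining powers of $z$ and $2$ combine into $2^{1+\frac{3d}2-2\delta_t}z^{\frac d2}$. Comparison with Eq.~\eqref{Jintegral} gives Eq.~\eqref{FT}.

It remains to justify the analytic continuation. For $f=1$ all the steps converge if $0<\delta_k<\frac d2$ and $\frac d2<\delta_t<d$. For general $f$, let it act on the Gaussians $e^{-\alpha_kx_{ij}^2}$ first. Each resulting term is a polynomial in the positions times scalar propagators with shifted exponents. Its transform is a momentum derivative of the case $f=1$, and we continue it separately. The integrands of these terms add up to that of~\eqref{uintegral}. Recombining them uses only $(u_1+u_2+u_3)U^{-\mu-1}=U^{-\mu}$, which holds under the integral for large $\mu$ and hence after continuation.

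\section{Vertices and edges}
\label{app:blocks}

\paragraph{Covariance of $G_n$}

Let $\chi$ be a primary of dimension $\delta$ and spin $n$, contracted with a null vector $\ve$, and let $\gamma=\delta+n$. Up to a universal constant, the special conformal generator maps $(\ve\cdot\vd_x)^l\chi$ at the origin to $l(\gamma+l-1)\,\epsilon_\mu(\ve\cdot\vd_x)^{l-1}\chi$. Its action on
\begin{align}
\sum_{l=0}^m\frac{(-1)^l}{l!\,(m-l)!\,(\gamma_k)_l(\gamma_j)_{m-l}}\,(\ve\cdot\vd_x)^l\chi_k\;(\ve\cdot\vd_x)^{m-l}\chi_j
\end{align}
then cancels between neighboring values of $l$. This is the standard bilinear primary~\cite{BKM}. For $m=m_i$ it has dimension $\De_i$ and spin $s_i$. Up to normalization, $G_n$ is the three-point function of three such operators made of generalized free fields $\chi_1,\chi_2,\chi_3$. It is therefore covariant.

\paragraph{Eq.~\eqref{triangular}}

Consider one edge, with argument $\vx$ and polarizations $\ve,\ve'$. Put $v=\ve\cdot\vx/x^2$, $v'=\ve'\cdot\vx/x^2$ and $H=\ve\cdot I(\vx)\cdot\ve'$. Then
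\begin{align}
\ve\cdot\vd_x(x^2H)=0\,,\qquad\ve\cdot\vd_x\,v=-2v^2\,,\qquad\ve\cdot\vd_x\,v'=H/x^2\,,
\end{align}
and likewise for $\ve'$. It follows that
\begin{align}
\big(-\tfrac12\ve\cdot\vd_x\big)^l\big(-\tfrac12\ve'\cdot\vd_x\big)^{l'}\frac{H^n}{|\vx|^{2\delta}}=(\gamma)_l(\gamma)_{l'}\,v^lv'^{\,l'}\frac{H^n}{|\vx|^{2\delta}}+O(H^{n+1})\,.
\end{align}
In Eq.~\eqref{Gn} the leading terms sum to $M_n$ by the binomial theorem, and all other terms contain extra factors of the $H_k$. Being covariant, $G_n-M_n$ is a combination of the $M_{n'}$. For large $d$ the three $H_k$ and the six $v$'s are independent variables, so only $n'>n$ can occur. The resulting identity does not involve $d$, and it holds in lower dimensions by restriction.

\paragraph{Eq.~\eqref{vertex}}

We omit the subscript $i$. By the Chu-Vandermonde identity, the coefficient of $L^{m-r}(-\zeta)^r$ in the sum~\eqref{Gn} is
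\begin{align}
\binom mr\frac{1}{(\gamma_j)_r}\sum_{l=0}^{m-r}\binom{m-r}{l}\frac{1}{(\gamma_k)_l(\gamma_j+r)_{m-r-l}}
=\binom mr\frac{(\gamma_j+\gamma_k+m-1)_{m-r}}{(\gamma_j)_m(\gamma_k)_{m-r}}\,.
\end{align}
Eq.~\eqref{vertex} follows from $\gamma_j+\gamma_k=\De+s-2m$ and $(x)_{m-r}=(-1)^r(x)_m/(1-x-m)_r$.

\paragraph{Eq.~\eqref{edge}}

Let $Z=\ve\cdot\ve'$ and $y=-2(\ve\cdot\vx)(\ve'\cdot\vx)$. Differentiating under the Schwinger integral gives
\begin{align}
\big[-\tfrac12(\ve\cdot\vd_x)(\ve'\cdot\vd_x)\big]^lg_{\delta-l}=\sum_{e=0}^l\binom le\frac{l!}{e!}\,Z^{l-e}y^eg_{\delta+e}\,.
\end{align}
Multiply by $\binom nl(\delta-1)_{n-l}$ and sum over $l$. The coefficient of $Z^{n-e}y^eg_{\delta+e}$ is
\begin{align}
\binom ne\sum_{a=0}^{n-e}\binom{n-e}{a}(e+1)_a(\delta-1)_{n-e-a}=\binom ne(\delta+e)_{n-e}\,.
\end{align}
Since $(\delta+e)_{n-e}\,g_{\delta+e}=\Gamma(\delta+n)|\vx|^{-2\delta-2e}$, the total is $\Gamma(\delta+n)H^n|\vx|^{-2\delta}$. This is Eq.~\eqref{edge} with $r=n-l$.

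\section{The shadow transform}
\label{app:shadow}

Here we derive Eq.~\eqref{shadow}, following the method of~\cite{KKS2}. The Fourier transform of Eq.~\eqref{edge} gives the two-point function of a primary of dimension $\De$ and spin $s$~\cite{Dobrev,AM}. With $\nu=\De-\frac d2$, we normalize it as
\begin{align}
\label{twopoint}
\Sigma_\De(\vp)=p^{2\nu}\sum_{r=0}^s\binom sr\frac{(-\nu)_r}{(2-\De-s)_r}\,(\ve\cdot\ve')^{s-r}\bigg[-\frac{2(\ve\cdot\vp)(\ve'\cdot\vp)}{p^2}\bigg]^r\,.
\end{align}

First take the dimensions to be small, positive and generic, with $|\De_2-\De_3|<\De_1$. Let $\widetilde G[u]$ be a correlator whose first operator has dimension $d-\De_1$, and convolve it in $\vx_1$ with the two-point function of dimension $\De_1$. The tensor factors are bounded. Near the three points the integrand has singularities of orders $2\De_1$ and $d-\De_1\pm(\De_2-\De_3)$, all less than $d$, and at infinity it decays with the power $2d$. The integral thus converges. It is conformally covariant, so it equals $G[t]$ for some $t$.

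In momentum space the convolution is multiplication by $\Sigma_{\De_1}(\vp_1)$. It also commutes with the limit $\vx_3\to\infty$, where it still converges because $\De_1+\De_2>\De_3$. Therefore
\begin{align}
\Sigma_{\De_1}(\vp_1)\,\widetilde F[u]=F[t]\,,\qquad\hat t(\vq)=\Sigma_{\De_1}(\vq)\,\hat u(\vq)\,.
\end{align}
With the angular dependence of $u$ held fixed, both sides are meromorphic in the three dimensions. We may thus continue to $\De_1=d-2+s_1$. There $\widetilde F$, $F$ and the maps $u\mapsto\hat u$ and $\hat t\mapsto t$ are regular by~\eqref{generic}. The kernel~\eqref{twopoint} is regular too, since every factor in its denominators is at most $3-d-s_1<0$.

At this dimension the kernel is the two-point function of a conserved current, so it is transverse. On transverse null polarizations it equals $p^{2\nu_1}(\ve\cdot\ve')^{s_1}$. Hence $\Sigma_{\De_1}(\vp)=p^{2\nu_1}\Pi(\vp)$, which proves Eq.~\eqref{shadow}. The argument does not depend on the representations of the other two operators.

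\section{Comparison with the secondary WT identities}
\label{app:compare}

Consider a scalar $O_1$, a spin $1$ current $O_2$, and a tensor $O_3$ of spin $s$. At $\zeta_3=0$, and with $\xi=\ve_3\cdot\vp_2$, the correlator is parametrized in~\cite{INT} as
\begin{gather}
F=\frac{\xi^s}{s!}\,(\ve_2\cdot\vp_1)\,A+\frac{\xi^{s-1}}{(s-1)!}\,Z_1B\,,\nn\\*
A=\cC_AJ_{s+1\{0,0,0\}}\,,\qquad B=\cC_AJ_{s\{1,0,0\}}+\cC_BJ_{s-1\{0,0,0\}}\,.
\end{gather}
The only admissible structure is $n=(1,0,0)$. It has $\delta_1-1=\frac12(\De_3-s-\De_1)$ and $\sigma=\frac12(d-\De_1-\De_3-s)$. Eq.~\eqref{main} then takes the above form with
\begin{align}
\label{CB}
\cC_B=\frac{(\De_3-s-\De_1)(\De_1+\De_3+s-d)}{2s}\,\cC_A\,.
\end{align}
For $d=5$, $s=2$ and $\De_3=\frac{11}2$, the ratio is $-\frac{13}{16}$ at $\De_1=4$ and $-\frac{45}{16}$ at $\De_1=5$. These numbers differ from the sample values quoted in~\cite{INT}, so we check Eq.~\eqref{CB} against the secondary WT identity derived there. At $\zeta_3=0$, and with $\theta_i=p_i\pd_{p_i}$, that identity is
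\begin{align}
\Big[d-\De_1+s+\theta_1+\frac{\vp_1\cdot\vp_2}{p_2^2}(d-2-\theta_2)\Big]A+\frac{s}{p_2^2}(d-2-\theta_2)B=0\,.
\end{align}
Take $\nu_3>0$ and send $\vp_3\to0$ with $p_1=p_2=1$. We use the homogeneity of $A$ and the relation $(2\nu_2-\theta_2)J_{N\{k_1,0,0\}}=J_{N+1\{k_1,1,0\}}$ to get
\begin{align}
(\De_3-d)\,\cC_AJ_{s+1\{0,0,0\}}+s\,\cC_AJ_{s+1\{1,1,0\}}+s\,\cC_BJ_{s\{0,1,0\}}=0\,.
\end{align}
In this limit, up to a common factor,
\begin{align}
J_{N\{k_1,k_2,0\}}\propto\frac{2^N}{\Gamma(d-\De_3+N)}\prod_{\pm,\pm}\Gamma\bigg(\frac{d-\De_3+N\pm(\nu_1+k_1)\pm(\nu_2+k_2)}{2}\bigg)\,.
\end{align}
With $\mu=d-\De_3+s$, the three integrals are therefore in the ratio
\begin{align}
1\ :\ \frac{\mu+\De_1}{\mu-\De_1}\ :\ \frac{2\mu}{(\mu-\De_1)(\mu+\De_1-d)}\,.
\end{align}
This gives $2s\,\cC_B=-(2s-\mu+\De_1)(\mu+\De_1-d)\,\cC_A$, which is Eq.~\eqref{CB}. Our result thus agrees with the identity of~\cite{INT}, and the discrepancy lies in the sample values.

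For two spin $1$ currents and $s\geq2$, we can similarly read off the constants $\cC_A,\ldots,\cC_E$ of Sec.~5 of~\cite{INT}. We set $\zeta_3=0$ in Eq.~\eqref{twocurrents} and use the first identity in~\eqref{Jidentities}. The structures $P_1$ and $P_0$ of Eq.~\eqref{JJ} have $(\cC_A,\cC_E)\propto(1,-\tau\sigma)$ and $(1,0)$ respectively. With $\cC=\cC_E+\tau\sigma\,\cC_A$, their general combination has
\begin{align}
\cC_C=-\cC_B=(d-2)\,\cC_A+\frac{\cC}{s}\,,\qquad
\cC_D=-(d-2)^2\,\cC_A-\bigg[\frac{\tau(\sigma+1)}{s(s-1)}+\frac{2(d-2)}{s}\bigg]\cC\,.
\end{align}
These relations hold for general $d$, $s$ and $\De_3$, and they replace the sample values given there.

\end{document}
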